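\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\SVM}{\mathsf{SVM}}
\newcommand{\Ext}{\mathrm{Ext}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Stability of vector measures without injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

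\begin{abstract}
A Banach space has the $\SVM$ property if nearly additive set functions with values in it can be uniformly approximated by vector measures. Kochanek showed that injectivity and its cardinal versions imply the corresponding forms of this property, and asked whether some form of injectivity is also necessary. We construct a separable Schur space $X$ which is not an $\LL_\infty$-space, yet has the $\SVM$ property and satisfies $\Ext(\Ca(\Omega),X)=0$ for every compact space $\Omega$. This gives negative answers to five of Kochanek's problems. It follows that $X^{**}$ is a non-injective bidual with the $\SVM$ property, and that the condition $\Ext(Y,\ell_1)=0$ does not force $Y$ to be an $\LL_1$-space.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $\F$ be an algebra of sets and $X$ a Banach space. A function $\nu\colon\F\to X$ is called $\delta$-{\it additive} if
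$$\n{\nu(A\cup B)-\nu(A)-\nu(B)}\leq\delta\quad\mbox{for disjoint }A,B\in\F,$$
and a {\it vector measure} if it is $0$-additive. For scalar functions the two notions are never far apart.

\begin{theorem}[Kalton \& Roberts \cite{KR}]\label{KR}
There is an absolute constant $K$ such that every real-valued $1$-additive function on a set algebra lies within uniform distance $K$ of a finitely additive measure.
\end{theorem}

The vector-valued problem was taken up by Kochanek \cite{Ko}, who introduced the following notions.

\begin{definition}
Let $\kappa$ be a cardinal. A Banach space $X$ has the $\kappa$-$\SVM$ {\it property} if there is $v<\infty$ such that every $1$-additive function $\nu\colon\F\to X$ with $|\F|<\kappa$ lies within uniform distance $v$ of a vector measure. The infimum of such $v$ is denoted by $v(\kappa,X)$. If one constant works for all set algebras, then $X$ has the $\SVM$ {\it property}.
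\end{definition}

The main sufficient condition in \cite{Ko} is injectivity. Injective spaces have the $\SVM$ property, and $\kappa$-injective spaces have the $\kappa$-$\SVM$ property when $\kappa$ has uncountable cofinality \cite[Theorems 2.4 and 5.3]{Ko}. The necessary conditions obtained there concern twisted sums. Recall that $\Ext(E,X)=0$ means that every exact sequence of Banach spaces $0\to X\to Z\to E\to 0$ splits. If $X$ is complemented in its bidual, then the $\SVM$ property is equivalent to $\Ext(c_0,X)=0$ and to $\Ext(X^*,\ell_1)=0$ \cite[Theorem 8.2]{Ko}.

The first five problems in \cite[Section 9]{Ko} ask whether there is any room between these two kinds of conditions.
\begin{enumerate}
\item For $\kappa\geq\omega_1$, is every space with the $\kappa$-$\SVM$ property $\kappa$-injective?
\item Is every space with the $\SVM$ property injective?
\item Is every space with the $\omega_1$-$\SVM$ property an $\LL_\infty$-space?
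\item Does every infinite-dimensional space with the $\omega_1$-$\SVM$ property, or with the $\SVM$ property, contain $c_0$?
\item If $X$ has the $\SVM$ property, is $X^{**}$ injective?
\end{enumerate}
Behind (3) and (5) lies the question whether $\Ext(Y,\ell_1)=0$ characterises $\LL_1$-spaces. The known partial results point towards positive answers. Kochanek \cite[Theorem 8.5]{Ko} showed that such a space $Y$ is an $\LL_1$-space provided that the kernel of a projective presentation of $Y$ is one. Cabello S\'anchez and Castillo \cite[Corollary 1]{CC} proved that $\Ext(c_0,X)\neq0$ for every infinite-dimensional space $X$ of cotype $2$ which is complemented in its bidual. We know of no earlier solution to any of these problems.

We show that a single space answers all of them in the negative.

\begin{theorem}\label{main}
There is a separable infinite-dimensional Banach space $X$ such that:
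\begin{itemize}
\item[{\rm (i)}] $X$ has the $\SVM$ property, and $\Ext(\Ca(\Omega),X)=0$ for every compact Hausdorff space $\Omega$;
\item[{\rm (ii)}] $X$ has the Schur property, so it contains no copy of $c_0$;
\item[{\rm (iii)}] $X$ is not an $\LL_\infty$-space, so it is not separably injective.
\end{itemize}
\end{theorem}

\begin{corollary}\label{maincor}
For this space, $X^{**}$ has the $\SVM$ property but is not separably injective, and $X^*$ satisfies $\Ext(X^*,\ell_1)=0$ but is not an $\LL_1$-space.
\end{corollary}

For comparison, $c_0$ is, up to isomorphism, the only infinite-dimensional separable space that is separably injective \cite{Z}, and it fails the $\omega_2$-$\SVM$ property \cite[Section 6]{Ko}. Our space is separable, and yet no bound on the size of the algebra is needed.

The paper is arranged as follows. Section 2 expresses the stability problem in terms of odd maps on balls and on discrete cubes. Section 3 recalls the iterated push-out construction of Bourgain and Pisier \cite{BP}, whose outcome we call a tower. The two new ingredients come next. In Section 4 we prove that, for towers with a small parameter, stability on finite algebras implies stability on all algebras (Theorem \ref{global}). Thus the equivalence of the $\SVM$ property with $\Ext(c_0,X)=0$ holds for towers without any complementation hypothesis. In Section 5 we prove that nearly linear maps into a space close to an $\ell_1$-sum of spaces $\ell_\infty^d$ are trivial on suitable large subcubes (Theorem \ref{subcube}). This provides the obstruction to being an $\LL_\infty$-space. The example is built in Section 6, and Section 7 contains further remarks.

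All spaces are real and operators are bounded and linear. The closed unit ball of $E$ is denoted by $B_E$. A {\it metric surjection} is an operator mapping the open unit ball onto the open unit ball. We fix once and for all the constants
\begin{equation}\label{const}
k=1600,\qquad C=4k2^k,\qquad \e=\frac1{16C},
\end{equation}
which we have not tried to optimise.

\section{Preliminary results}
\noindent
For a vector-valued function $F$ on a set $S$ and a finitely supported measure $\sigma$ on $S$, we write $F(\sigma)=\sum_s\sigma(s)F(s)$.

Let $S=-S$ be a subset of a normed space. A {\it centred measure} on $S$ is a finitely supported probability measure with barycentre $0$. Given an odd map $F$ from $S$ into a Banach space $Y$, let $Z(F)$ be the least constant such that
\begin{equation}\label{Z}
\Bigl\|\sum_jc_jF(s_j)\Bigr\|\leq Z(F)\sum_j|c_j|\quad\mbox{whenever }\sum_jc_js_j=0,
\end{equation}
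the sums being finite. Since $F$ is odd, $Z(F)$ is the supremum of $\n{F(\sigma)}$ over all centred $\sigma$. Let $D(F)$ be the uniform distance from $F$ to the restrictions to $S$ of linear, possibly unbounded, maps. Then $Z(F)\leq D(F)\leq\n{F}_\infty$, and $Z(F)=0$ exactly when $F$ is the restriction of a linear map.

These quantities can be described by operators. Let $M(S)$ be the space of finitely supported odd measures on $S$ with the $\ell_1$-norm, and let $R(S)$ consist of those $\rho\in M(S)$ with $\sum_s\rho(s)s=0$. Linear maps on $M(S)$ correspond to odd maps $F$ through $\rho\mapsto F(\rho)$, and the norm of such a map is $\n{F}_\infty$. Its restriction
$$u_F\colon R(S)\to Y$$
has norm $Z(F)$, and every operator from $R(S)$ to $Y$ arises in this way. The number $D(F)$ is the infimum of the norms of the extensions of $u_F$ to $M(S)$.

Put $\Gamma_d=\{-1,1\}^d\subset\ell_\infty^d$. Then $M(\Gamma_d)$ is a finite-dimensional $\ell_1$-space, and the barycentre map identifies $M(\Gamma_d)/R(\Gamma_d)$ isometrically with $\ell_\infty^d$. If $c_d$ is the norm of a projection of $M(\Gamma_d)$ onto $R(\Gamma_d)$, then
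\begin{equation}\label{cd}
D(F)\leq c_dZ(F)\quad\mbox{for every odd }F\colon\Gamma_d\to Y.
\end{equation}
Let $\gamma(Y)\in[0,\infty]$ be the least constant that can replace $c_d$ in \eqref{cd} for all $d$ at once.

The following lemma is a variant of the correspondence between set functions and zero-linear maps developed in \cite{Ko}.

\begin{lemma}\label{dict}
Let $Y$ be a Banach space.
\begin{itemize}
\item[{\rm (a)}] If $\gamma(Y)<\infty$, then $D(F)\leq(\gamma(Y)+2)Z(F)$ for every odd $F\colon B_{\ell_\infty^d}\to Y$.
\item[{\rm (b)}] Let $E$ be the space of $\F$-simple functions with the supremum norm. If $D(F)\leq\lambda Z(F)$ for all odd $F\colon B_E\to Y$, then every $1$-additive $\nu\colon\F\to Y$ lies within $2K\lambda+2$ of a vector measure.
\item[{\rm (c)}] $Y$ has the $\omega$-$\SVM$ property if and only if $\gamma(Y)<\infty$. This is the case whenever $\Ext(c_0,Y)=0$.
\item[{\rm (d)}] Let $E$ be a Banach space. If $D(F)<\infty$ for all odd $F\colon B_E\to Y$ with $Z(F)<\infty$, then $\Ext(E,Y)=0$.
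\end{itemize}
\end{lemma}
\begin{proof}
(a): Every $x\in B_{\ell_\infty^d}$ is the barycentre of a probability measure $\alpha$ on $\Gamma_d$, and $\n{F(x)-F(\alpha)}\leq2Z(F)$.

(b): Define an odd map on $B_E$ by
$$F(f)=\int_0^1\bigl(\nu\{f>t\}-\nu\{f<-t\}\bigr)\,dt.$$
If $y^*\in B_{Y^*}$, then Theorem \ref{KR} gives a measure $\mu$ within $K$ of $y^*\nu$, and $|y^*F(f)-\int f\,d\mu|\leq2K$. Hence $Z(F)\leq2K$, so $F$ lies within $2K\lambda+1$ of a linear map $L$. Since $F(\ind_A)=\nu(A)-\nu(\varnothing)$ and $\n{\nu(\varnothing)}\leq1$, the measure $A\mapsto L\ind_A$ is as required.

(c): If $\gamma(Y)<\infty$, apply (a) and (b). Conversely, let $F\colon\Gamma_d\to Y$ be odd with $Z(F)\leq1$, and put $e_A=2\ind_A-\ind$ for $A\subset\{1,\ldots,d\}$. The function $A\mapsto F(e_A)-F(e_\varnothing)$ is $4$-additive. So for $v>v(\omega,Y)$ the map $F$ lies within $4v$ of an affine map, and taking odd parts gives $D(F)\leq4v$.

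Now suppose that $\Ext(c_0,Y)=0$, and let $F$ be as before. Choose a homogeneous norm-preserving section $s\colon\ell_\infty^d\to M(\Gamma_d)$ of the barycentre map, with $s(e)=(\delta_e-\delta_{-e})/2$ for $e\in\Gamma_d$. The homogeneous map $f(x)=F(s(x_1,\ldots,x_d))$ on $c_0$ satisfies
$$\Bigl\|f\Bigl(\sum_j x^j\Bigr)-\sum_j f(x^j)\Bigr\|\leq2\sum_j\n{x^j}.$$
By Kalton's uniform boundedness theorem (see \cite[Theorem 3.4]{Ko}), all homogeneous maps with this property lie on $B_{c_0}$ within a fixed distance of linear maps. Thus $\gamma(Y)<\infty$.

(d): Given a quotient map onto $E$ with kernel $Y$, take a bounded odd section $s$ on $B_E$ and a linear section $L$ on $E$. Then $F=s-L$ is $Y$-valued and $Z(F)<\infty$. If $L'\colon E\to Y$ is linear and $F-L'$ is bounded, then $L+L'$ is a bounded linear section.
\end{proof}

\section{Background on the Bourgain--Pisier construction}
\noindent
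The construction below is that of Bourgain and Pisier \cite{BP}, and the single push-out step goes back to Kislyakov. They chose the data so as to produce $\LL_\infty$-spaces, whereas we leave the data free.

Start with $X_0=\{0\}$. Given $X_{n-1}$, choose a finite-dimensional normed space $P_n$, a subspace $R_n\subset P_n$ and an operator $u_n\colon R_n\to X_{n-1}$ with $\n{u_n}\leq\e/2$. Put
$$X_n=(X_{n-1}\oplus_1P_n)/\{(u_nr,-r)\colon r\in R_n\}.$$
The natural map $X_{n-1}\to X_n$ is isometric, because $\n{x+u_nr}+\n{r}\geq\n{x}$.

\begin{definition}
The completion $X$ of $\bigcup_nX_n$ is called a {\it tower}.
\end{definition}

Let $P=(\bigoplus_nP_n)_{\ell_1}$. The natural maps $P_n\to X_n$ combine to a metric surjection $Q\colon P\to X$, and $Qr=u_nr$ for $r\in R_n$.

Call a set $I\subset\N$ {\it admissible} if either $I=\{1,\ldots,N\}$ for some $N\geq0$, or $R_n=\{0\}$ for all $n\in I$. Let $X_I$ be the closed span of the spaces $Q(P_n)$ with $n\in I$, and let
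$$W_I=\Bigl(\bigoplus_{n\notin I}P_n/R_n\Bigr)_{\ell_1}.$$
There are natural metric surjections $q_I\colon P\to X/X_I$ and $\pi_I\colon P\to W_I$. For $I=\{1,\ldots,N\}$ we have $X_I=X_N$, and we write $W_N$, $q_N$, $\pi_N$.

Nearly everything we need to know about towers is contained in the next estimate. It expresses a closeness of the kind studied by Kalton and Ostrovskii \cite{KO}.

\begin{lemma}\label{close}
For every admissible $I$ and every $p\in P$,
\begin{equation}\label{cl}
\bigl|\,\n{q_Ip}-\n{\pi_Ip}\,\bigr|\leq\e\n{p}.
\end{equation}
\end{lemma}
\begin{proof}
Write $p=(p_n)$ and let $r_n$ be a point of $R_n$ nearest to $p_n$. Then $\n{r_n}\leq2\n{p_n}$, so $\n{Qp_n}\leq\n{p_n-r_n}+\e\n{p_n}$. Summing over $n\notin I$ gives $\n{q_Ip}\leq\n{\pi_Ip}+\e\n{p}$.

For $n\notin I$ choose $w_n\in B_{P_n^*}$ vanishing on $R_n$ with $w_n(p_n)=\n{p_n-r_n}$. We define $x^*\in B_{X^*}$ successively on the spaces $X_n$. To extend it from $X_{n-1}$ to $X_n$ it suffices to give $g_n\in B_{P_n^*}$ which agrees with $x^*u_n$ on $R_n$. For $n\in I$ take $g_n=0$, which is allowed because $I$ is admissible. For $n\notin I$ take
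$$g_n=(1-\e/2)w_n+h_n,$$
where $h_n$ extends $x^*u_n$ and $\n{h_n}\leq\e/2$. Then $x^*$ vanishes on $X_I$, and
$$\n{q_Ip}\geq x^*(Qp)\geq(1-\e/2)\n{\pi_Ip}-(\e/2)\n{p}\geq\n{\pi_Ip}-\e\n{p}.\qedhere$$
\end{proof}

The next fact is essentially due to Bourgain and Pisier. For our small parameter it has a short proof.

\begin{proposition}[cf. \cite{BP}]\label{schur}
Every tower has the Schur property.
\end{proposition}
\begin{proof}
Suppose that $(x_j)$ is weakly null but not norm null. It is not relatively compact, so after scaling we may assume that $\lim_N\sup_j\mathrm{dist}(x_j,X_N)=1$. Choose $M$ and $p_j\in P$ with $\n{p_j}\leq1.1$ and $q_Mp_j=x_j+X_M$.

By \eqref{cl} we can pass to a subsequence and find $M<N_1<N_2<\ldots$ such that the part of $\pi_Mp_j$ with indices in $(N_j,N_{j+1}]$ has norm greater than $0.8$. The rest of $\pi_Mp_j$ has norm less than $0.3$. Using \eqref{cl} again, we obtain
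$$\Bigl\|\sum c_jx_j\Bigr\|\geq(0.8-0.3-1.1\e)\sum|c_j|.$$
This is impossible for a weakly null sequence.
\end{proof}

\section{Characterisation of the $\SVM$ property for towers}
\noindent
This section is devoted to the following result.

\begin{theorem}\label{global}
For a tower $X$ the following assertions are equivalent:
\begin{itemize}
\item[{\rm (i)}] $X$ has the $\SVM$ property;
\item[{\rm (ii)}] $X$ has the $\omega$-$\SVM$ property;
\item[{\rm (iii)}] $\Ext(\Ca(\Omega),X)=0$ for every compact Hausdorff space $\Omega$;
\item[{\rm (iv)}] $\Ext(c_0,X)=0$.
\end{itemize}
\end{theorem}

Throughout the section $E$ is either $\Ca(\Omega)$ or the space of $\F$-simple functions for a set algebra $\F$. In the latter case we identify $E$ with the locally constant functions on the Stone space $\Omega$ of $\F$. In both cases $E$ is an algebra, and $E^*$ is the space of Radon measures on $\Omega$.

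The main point is that an odd map $F\colon B_E\to X$ with $Z(F)<\infty$ can be corrected by a bounded map so that $u_F$ becomes compact. We begin with an inequality which uses the multiplication in $E$. The Riesz product in its proof is a classical device of Salem and Zygmund, also used in Blei's proof of Grothendieck's inequality \cite{Bl}.

\begin{lemma}\label{riesz}
Let $F\colon B_E\to Y$ be odd with $Z(F)\leq1$. Let $(f_j,y_j)$, $1\leq j\leq k$, be independent finitely-valued random elements of $B_E\times Y^*$, each having the same law as its negative. Assume that $\E(f_j\,|\,y_j)=0$ for every $j$, and that $\n{y_1+\ldots+y_k}\leq2$. Then
$$\frac1{2\sqrt k}\sum_{j=1}^k\E\langle F(f_j),y_j\rangle\leq2+2^k\sum_{j=1}^k\E\bigl\|\E(y_j\,|\,f_j)\bigr\|.$$
\end{lemma}
\begin{proof}
Put $y=\sum_jy_j$, $f_A=\prod_{j\in A}f_j$ and
$$\Psi=\frac12\,\mathrm{Im}\prod_{j=1}^k\Bigl(1+\frac{\mathrm{i}f_j}{\sqrt k}\Bigr)=\sum_{|A|\ \mathrm{odd}}a_Af_A.$$
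Here $a_{\{j\}}=1/(2\sqrt k)$ and $1+\sum|a_A|\leq2^k$. Moreover $\Psi\in B_E$, since $(1+1/k)^{k/2}<2$.

Conditionally on $y_1,\ldots,y_k$, the functions $f_j$ are independent with mean zero. So the conditional law of $\Psi$ is centred, and $|\E\langle F(\Psi),y\rangle|\leq2$.

The vector $H=\sum a_AF(f_A)-F(\Psi)$ depends only on $f_1,\ldots,f_k$, and $\n{H}\leq2^k$ by \eqref{Z}. Conditioning on $f_1,\ldots,f_k$ therefore gives
$$|\E\langle H,y\rangle|\leq2^k\sum_j\E\n{\E(y_j\,|\,f_j)}.$$

Finally, if $A$ contains some $i\neq j$, then changing the sign of $(f_i,y_i)$ shows that $\E\langle F(f_A),y_j\rangle=0$. Hence $\E\langle F(\Psi)+H,y\rangle$ equals the left-hand side of the asserted inequality.
\end{proof}

If $F$ takes values in $X/X_M$ and $N\geq M$, we write $Z_N(F)$ for the constant $Z$ of the induced map into $X/X_N$.

\begin{lemma}\label{tail}
Let $X$ be a tower and let $F\colon B_E\to X/X_M$ be odd with $Z(F)\leq1$. Then there are $N\geq M$ and an odd map $b\colon B_E\to X/X_M$ such that $\n{b}_\infty\leq2C$ and $Z_N(F-b)\leq1/2$.
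\end{lemma}
\begin{proof}
Write $Y=X/X_M$, $W=W_M$, $q=q_M$ and $\pi=\pi_M$. Let $T_N$ be the projection of $W$ onto the coordinates beyond $N$, so that $\pi_N=T_N\pi$. For every centred measure $\sigma$ on $B_E$ choose $p_\sigma\in P$ with $qp_\sigma=F(\sigma)$ and $\n{p_\sigma}\leq2$.

Let $\mathcal B$ be the convex set of odd maps $c\colon B_E\to W$ with $\n{c}_\infty\leq C$. Since $W$ is the dual of a $c_0$-sum of finite-dimensional spaces, $\mathcal B$ is compact in the topology of pointwise weak$^*$ convergence.

\smallskip\noindent
{\it Claim.} There are $N\geq M$ and $c\in\mathcal B$ such that $\n{T_N(\pi p_\sigma-c(\sigma))}\leq1/4$ for all centred $\sigma$.

\smallskip
The Claim implies the lemma. Indeed, lift $c$ to an odd map $p\colon B_E\to P$ with $\n{p}_\infty\leq2C$, and put $b=qp$. By \eqref{cl},
$$\n{q_N(p_\sigma-p(\sigma))}\leq\tfrac14+\e(2+2C)\leq\tfrac12.$$

Suppose that the Claim is false, and fix $N\geq M$. Consider the continuous affine functions
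$$c\mapsto\langle\pi p_\sigma-c(\sigma),w\rangle$$
on $\mathcal B$, where $\sigma$ is centred and $w\in B_{W^*}$ has finite support beyond $N$. At each point of $\mathcal B$ one of them exceeds $1/4$. By compactness and separation, a finite convex combination of them exceeds $1/4$ everywhere:
\begin{equation}\label{sep}
\sum_l\lambda_l\langle\pi p_{\sigma_l}-c(\sigma_l),w^l\rangle>\tfrac14\quad\mbox{for all }c\in\mathcal B.
\end{equation}
By \eqref{cl}, the functional $\pi^*w^l$ has norm at most $\e$ on $\ker q$. The Hahn--Banach theorem thus provides $y^l\in Y^*$ with $\n{q^*y^l-\pi^*w^l}\leq\e$.

Choose $l$ with probability $\lambda_l$, then $g\in B_E$ with law $\sigma_l$, and an independent uniform sign $s$. Put
$$(f,w,y)=(sg,sw^l,sy^l).$$
This triple has a symmetric law, and $\E(f\,|\,y)=0$ because $\E(f\,|\,l,s)=0$. For $c\in\mathcal B$ we have
$$\sum_l\lambda_l\langle c(\sigma_l),w^l\rangle=\E\langle c(f),\E(w\,|\,f)\rangle.$$
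As $\E(w\,|\,f)$ is an odd function of $f$, the supremum of this expression over $\mathcal B$ is $C\,\E\n{\E(w\,|\,f)}$. So \eqref{sep} yields
$$2\geq\sum_l\lambda_l\langle\pi p_{\sigma_l},w^l\rangle\geq\tfrac14+C\,\E\n{\E(w\,|\,f)}.$$
Since $q^*$ and $\pi^*$ are isometric embeddings, it follows that
\begin{equation}\label{wit}
\E\langle F(f),y\rangle\geq\frac14-2\e\geq\frac15,\qquad
\E\n{\E(y\,|\,f)}\leq\frac2C+\e\leq\frac3C.
\end{equation}

Carry out this construction $k$ times, each time taking $N$ beyond the supports of all the vectors $w^l$ used before. Realise the resulting triples $(f_j,w_j,y_j)$ independently. The $w_j$ are disjointly supported in the $\ell_\infty$-sum $W^*$, so $\n{\sum_jy_j}\leq1+k\e\leq2$. Lemma \ref{riesz}, \eqref{wit} and \eqref{const} now give
$$4=\frac{\sqrt k}{10}\leq2+\frac{3k2^k}{C}=\frac{11}4,$$
a contradiction.
\end{proof}

Two more lemmas are needed to deal with compact operators on $R(B_E)$. The first is a special case of a result of Figiel, Johnson and Pe\l czy\'nski, and we include the short argument.

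\begin{lemma}[cf. \cite{FJP}]\label{ap}
Every compact operator from $R(B_E)$ into a Banach space is a norm limit of finite-rank operators.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.e.5]{LT} it suffices to show that $R(B_E)^*$ has the approximation property. This dual equals $V/E^*$, where $V$ is the space of bounded odd functions on $B_E$. Note that $V$ is isometric to a space $\ell_\infty(\Lambda)$.

Let $G\subset V/E^*$ be finite-dimensional. Choose a finite-dimensional $U\subset V$ which is mapped onto $G$, and in which every $g\in G$ has a preimage of norm at most $2\n{g}$. As $E^*$ is an $L_1$-space, there is a finite-rank operator $A$ on $E^*$ with $\n{A}\leq2$ which is the identity on $U\cap E^*$. The formula
$$T(u+\mu)=u+A\mu\qquad(u\in U,\ \mu\in E^*)$$
defines a finite-rank operator from $U+E^*$ to $V$ of norm at most $8$. Its range lies in a subspace of $V$ which is $2$-isomorphic to some $\ell_\infty^d$. So $T$ extends to a finite-rank operator on $V$ of norm at most $16$. This extension preserves $E^*$, and induces a finite-rank operator on $V/E^*$ of norm at most $16$ which is the identity on $G$.
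\end{proof}

\begin{lemma}\label{fin}
Suppose that $\gamma(Y)<\infty$. If an odd map $F\colon B_E\to Y$ takes values in a finite-dimensional subspace, then $D(F)\leq(\gamma(Y)+8)Z(F)$.
\end{lemma}
\begin{proof}
Assume that $Z(F)\leq1$. For scalar maps $D=Z$, by the Hahn--Banach theorem. Applying this coordinatewise and subtracting a linear map, we may assume that $F$ is bounded.

Choose $y_1^*,\ldots,y_n^*\in B_{Y^*}$ such that $\n{y}\leq2\max_i|y_i^*(y)|$ on the span of the range of $F$. There are linear functionals $\mu_i$ with $|y_i^*F-\mu_i|\leq1$ on $B_E$. They are bounded because $F$ is.

Put $\mu=\sum_i|\mu_i|$. By the Radon--Nikodym theorem and regularity, there are disjoint compact sets $A_1,\ldots,A_d$ of positive $\mu$-measure such that each $\mu_i$ lies within $1/2$ of a linear combination of the measures $\mu|_{A_j}$. Take disjointly supported $g_j\in E$ with $0\leq g_j\leq1$ and $g_j=1$ on $A_j$. Define contractions $\alpha\colon E\to\ell_\infty^d$ and $\beta\colon\ell_\infty^d\to E$ by
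$$\alpha f=\Bigl(\frac1{\mu(A_j)}\int_{A_j}f\,d\mu\Bigr)_{j\leq d},\qquad\beta t=\sum_jt_jg_j.$$
The adjoint of $\beta\alpha$ fixes each $\mu|_{A_j}$, so $\n{\mu_i-\mu_i\beta\alpha}\leq1$. Consequently $\n{F(f)-F(\beta\alpha f)}\leq6$ for $f\in B_E$. It remains to apply Lemma \ref{dict}(a) to $F\circ\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By Lemma \ref{dict}(c), each of the four assertions implies that $\gamma(X)<\infty$. Conversely, assume that $\gamma(X)<\infty$. By Lemma \ref{dict}(b) and (d), it suffices to find a constant $\lambda$, independent of $E$, such that $D(F)\leq\lambda$ for all odd $F\colon B_E\to X$ with $Z(F)\leq1$.

Apply Lemma \ref{tail} repeatedly, starting with $M=0$, and lift each correction to $X$. This gives $N_1\leq N_2\leq\ldots$ and odd maps $b_j\colon B_E\to X$ with
$$\n{b_j}_\infty\leq8C2^{-j},\qquad Z_{N_j}(F-b_1-\ldots-b_j)\leq2^{-j}.$$
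Put $F'=F-\sum_jb_j$. Then $Z(F')\leq1+8C$ and $Z_{N_j}(F')\to0$. Since the spaces $X_N$ are finite-dimensional, $u_{F'}$ is compact.

By Lemma \ref{ap} there is an odd map $F''$, with values in a finite-dimensional subspace of $X$, such that $Z(F'-F'')\leq1/2$. Apply Lemma \ref{fin} to $F''$. We conclude that there is an odd map $b\colon B_E\to X$ with
$$Z(F-b)\leq\tfrac12,\qquad\n{b}_\infty\leq\lambda_0:=8C+(\gamma(X)+8)(2+8C).$$
Iterating this statement and summing a geometric series, we obtain an odd map $\tilde b$ with $\n{\tilde b}_\infty\leq2\lambda_0$ and $Z(F-\tilde b)=0$. Hence $D(F)\leq2\lambda_0$.
\end{proof}

\section{Splitting on subcubes}
\noindent
For a map $F$ on $\Gamma_n$ and a set $J\subset\{1,\ldots,n\}$, let $F_J$ be the map on $\{-1,1\}^J$ obtained by averaging $F$ uniformly over the other coordinates. If $F$ is odd, then so is $F_J$, and $Z(F_J)\leq Z(F)$.

Throughout this section $W=(\bigoplus_n\ell_\infty^{d_n})_{\ell_1}$. We assume that $Y$ is a Banach space for which there are a Banach space $P$ and metric surjections $q\colon P\to Y$, $\pi\colon P\to W$ satisfying
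\begin{equation}\label{cl2}
\bigl|\,\n{qp}-\n{\pi p}\,\bigr|\leq\e\n{p}\quad\mbox{for }p\in P.
\end{equation}

\begin{theorem}\label{subcube}
For every $m$ there is $n$ with the following property. For every odd map $F\colon\Gamma_n\to Y$ there is a set $J$ with $|J|=m$ and $D(F_J)\leq243\,Z(F)$.
\end{theorem}

It is essential that neither $\e$ nor the constant $243$ depends on $m$. The proof rests on a lemma about $W$ which will be applied twice, and which we therefore state abstractly.

Let $S$ be a finite set and $\A\subset\R^S$ a linear subspace containing the constants. For probability measures $\alpha,\beta$ on $S$, write $\alpha\sim\beta$ if they agree on $\A$. Call a map $a\colon S\to W$ {\it $\delta$-trivial} if $\n{a-a'}_\infty\leq\delta$ for some $a'\in\A\otimes W$.

\begin{lemma}\label{block}
There is $r=r(S,\A)$ with the following property. Let $\delta>0$, and let $g\colon S^r\to W$ and $a_1,\ldots,a_r\colon S\to W$ satisfy:
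\begin{itemize}
\item[{\rm (a)}] $\n{g(\bigotimes_i\alpha_i)-g(\bigotimes_i\beta_i)}\leq\delta$ whenever $\alpha_i\sim\beta_i$ for all $i$;
\item[{\rm (b)}] for every $i$, and every choice $t$ of the variables other than the $i$th, the map $g(\cdot,t)-a_i$ is $\delta$-trivial.
\end{itemize}
Then some $a_i$ is $10\delta$-trivial.
\end{lemma}
\begin{proof}
We may assume that $\delta=1$. The pairs $(\alpha,\beta)$ with $\alpha\sim\beta$ form a polytope. Let $\mathcal T$ be its set of extreme points, and put $T=|\mathcal T|$ and $r=16T^2$. Let $\xi_i=(\alpha_i,\beta_i)$, $i\leq r$, be independent and uniformly distributed on $\mathcal T$, and set
$$\Phi=g\Bigl(\bigotimes_i\alpha_i\Bigr)-g\Bigl(\bigotimes_i\beta_i\Bigr).$$
Coordinates in $W$ will be indicated by superscripts. By (a), the numbers $m_n=\E\n{\Phi^n}$ satisfy $\sum_nm_n\leq1$.

\smallskip\noindent
{\it Step 1: comparing $a_i$ with $\Phi$.} Fix $i$, and put $\alpha'=\bigotimes_{j\neq i}\alpha_j$ and $\beta'=\bigotimes_{j\neq i}\beta_j$. Averaging (b) with respect to $\alpha'$ gives $b_i\colon S\to W$ with $\n{b_i}_\infty\leq1$ and $g(\cdot,\alpha')-a_i-b_i\in\A\otimes W$. Put $c_i(s)=g(s,\alpha')-g(s,\beta')$. Then $\n{c_i}_\infty\leq1$, by (a) with the pair $(\delta_s,\delta_s)$ in the $i$th place. We have
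$$\Phi=a_i(\alpha_i)-a_i(\beta_i)+b_i(\alpha_i)-b_i(\beta_i)+c_i(\beta_i).$$
The random functions $e_i^n(s)=\n{b_i^n(s)}+\n{c_i^n(s)}$ are independent of $\xi_i$. They satisfy $\sum_ne_i^n(s)\leq2$ and
\begin{equation}\label{dom}
\n{a_i^n(\alpha_i)-a_i^n(\beta_i)}\leq\n{\Phi^n}+e_i^n(\alpha_i)+e_i^n(\beta_i).
\end{equation}

\smallskip\noindent
{\it Step 2: choosing $i$.} The event $A_n=\{\n{\Phi^n}\leq2m_n\}$ has probability at least $1/2$. Call $i$ {\it bad for $n$} if $\Pb(A_n\,|\,\xi_i=\tau)<1/4$ for some $\tau\in\mathcal T$.

The variables $\Pb(A_n\,|\,\xi_i)-\Pb(A_n)$, $i\leq r$, are the projections of $\ind_{A_n}$ onto mutually orthogonal subspaces of $L_2$. If $i$ is bad for $n$, the corresponding squared norm is at least $1/(16T)$. By Bessel's inequality, at most $16T$ indices are bad for a given $n$. We can therefore fix $i$ with
$$\sum_{n\colon i\text{ is bad for }n}m_n\leq\frac{16T}r=\frac1T.$$

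\smallskip\noindent
{\it Step 3: domination.} Define non-negative functions on $S$ by
$$h_n(s)=4\,\E e_i^n(s)+\begin{cases}Tm_n&\mbox{if $i$ is bad for $n$},\\ m_n&\mbox{otherwise}.\end{cases}$$
Then $\sum_nh_n(s)\leq10$. We claim that for every $\tau=(\alpha,\beta)\in\mathcal T$,
\begin{equation}\label{dom2}
\n{a_i^n(\alpha)-a_i^n(\beta)}\leq h_n(\alpha)+h_n(\beta).
\end{equation}
If $i$ is bad for $n$, average \eqref{dom} over the event $\{\xi_i=\tau\}$, on which the mean of $\n{\Phi^n}$ is at most $Tm_n$. Otherwise, average \eqref{dom} over $A_n\cap\{\xi_i=\tau\}$. On this event $\n{\Phi^n}\leq2m_n$, and the mean of $e_i^n(s)$ is at most
$$4\,\E(e_i^n(s)\,|\,\xi_i=\tau)=4\,\E e_i^n(s).$$
This proves \eqref{dom2}.

By convexity, \eqref{dom2} holds whenever $\alpha\sim\beta$. Every non-zero $\rho\in\A^\perp$ is a multiple of $\alpha-\beta$ for some disjointly supported $\alpha\sim\beta$. Hence
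$$\n{a_i^n(\rho)}\leq\sum_sh_n(s)|\rho(s)|\quad\mbox{for }\rho\in\A^\perp.$$
Apply the Hahn--Banach theorem to each coordinate of $\ell_\infty^{d_n}$. We get $b^n\colon S\to\ell_\infty^{d_n}$ with $\n{b^n(s)}\leq h_n(s)$ and $b^n(\rho)=a_i^n(\rho)$ for $\rho\in\A^\perp$. The map $b=(b^n)_n$ satisfies $\n{b}_\infty\leq10$ and $a_i-b\in\A\otimes W$.
\end{proof}

To pass from $W$ to $Y$ we transport $u_F$ to $W$ by a non-linear map. The first application of Lemma \ref{block} restores linearity on a subcube. The second extends the resulting operator on a smaller subcube.

\begin{lemma}\label{half}
For every $m$ there is $n$ with the following property. If $F\colon\Gamma_n\to Y$ is odd and $Z(F)\leq1$, then there are a set $J$ with $|J|=m$ and an odd map $b\colon\{-1,1\}^J\to Y$ such that $\n{b}_\infty\leq121$ and $Z(F_J-b)\leq1/2$.
\end{lemma}
\begin{proof}
Let $r_1$ be the number given by Lemma \ref{block} for the set $\Gamma_m$ and the space of affine functions. Put $l=mr_1$. Let $S$ be the set of extreme points of the polytope of centred measures on $\Gamma_l$, and let $\A$ consist of the functions $\sigma\mapsto f(\sigma)$ with $f\colon\Gamma_l\to\R$. Thus $\alpha\sim\beta$ means that $\sum_\sigma\alpha(\sigma)\sigma=\sum_\sigma\beta(\sigma)\sigma$. Put $r_2=r(S,\A)$ and $n=lr_2$.

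Choose an odd map $y\mapsto\hat y$ from $Y$ to $P$ with $q\hat y=y$ and $\n{\hat y}\leq2\n{y}$, and put $\varphi(y)=\pi\hat y$. By \eqref{cl2},
\begin{equation}\label{phi}
\Bigl\|\sum_jc_j\varphi(y_j)\Bigr\|\leq2\e\sum_j|c_j|\n{y_j}\quad\mbox{whenever }\sum_jc_jy_j=0.
\end{equation}

Write $\Gamma_n=\Gamma_l^{r_2}$, and let $F_i\colon\Gamma_l\to Y$ be the average of $F$ over all factors but the $i$th. Define
$$g(\sigma_1,\ldots,\sigma_{r_2})=\varphi\bigl(F(\sigma_1\otimes\ldots\otimes\sigma_{r_2})\bigr),\qquad a_i(\sigma)=\varphi(F_i(\sigma)).$$
The arguments of $\varphi$ here have norm at most $1$. So \eqref{phi} gives condition (a) of Lemma \ref{block} with the constant $4\e$.

To check (b), fix $\sigma_j\in S$ for $j\neq i$, and let $t$ be their product. For $e\in\Gamma_l$ put $y_e=F(\delta_e\otimes t)-F_i(e)$, where $\delta_e$ stands in the $i$th place. Then $\n{y_e}\leq2$ by \eqref{Z}, and
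$$F(\sigma\otimes t)-F_i(\sigma)-\sum_e\sigma(e)y_e=0.$$
By \eqref{phi}, the map $g(\cdot,t)-a_i$ lies within $8\e$ of the map $\sigma\mapsto\sum_e\sigma(e)\varphi(y_e)$, which belongs to $\A\otimes W$.

Lemma \ref{block} now yields $i$ and $f\colon\Gamma_l\to W$ with $\n{\varphi(F_i(\sigma))-f(\sigma)}\leq80\e$ for $\sigma\in S$. The set $S$ is invariant under the reflection $e\mapsto-e$, and $\varphi$ and $F_i$ are odd, so we may replace $f$ by its odd part. Writing a centred measure as a convex combination of elements of $S$ and using \eqref{phi}, we obtain
\begin{equation}\label{lin}
\n{\varphi(F_i(\sigma))-f(\sigma)}\leq84\e\quad\mbox{for every centred }\sigma\mbox{ on }\Gamma_l.
\end{equation}
In particular $Z(f)\leq2+84\e\leq3$.

Next write $\Gamma_l=\Gamma_m^{r_1}$, and let $f_j\colon\Gamma_m\to W$ be the average of $f$ over all factors but the $j$th. We apply Lemma \ref{block} to $f$ and $f_1,\ldots,f_{r_1}$, this time with the affine functions on $\Gamma_m$. By \eqref{Z}, condition (a) holds with the constant $6$. Also by \eqref{Z}, any two values of $f(\cdot,t)-f_j$ differ by at most $12$, so (b) holds with the constant $12$. Hence some $f_j$ lies within $120$ of an affine map. Taking odd parts, we find an odd map $c\colon\Gamma_m\to W$ with $\n{c}_\infty\leq120$ such that $f_j-c$ is linear.

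Let $J$ be the set of coordinates of the $j$th factor $\Gamma_m$ inside the $i$th factor $\Gamma_l$. Let $\sigma$ be a centred measure on $\{-1,1\}^J$. Applying \eqref{lin} to the product of $\sigma$ with the uniform measure on the other coordinates of $\Gamma_l$, we get
$$\n{\varphi(F_J(\sigma))-c(\sigma)}\leq84\e.$$
Lift $c$ to an odd map $p\colon\Gamma_m\to P$ with $\n{p}_\infty\leq121$, and put $b=qp$. Inequality \eqref{cl2} for the vector $\widehat{F_J(\sigma)}-p(\sigma)$ gives
$$\n{F_J(\sigma)-b(\sigma)}\leq84\e+123\e\leq\tfrac12.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{subcube}]
Choose $s$ with $2^{-s}c_m\leq1$, where $c_m$ is as in \eqref{cd}. Put $n_0=m$, let $n_{j+1}$ be the number given by Lemma \ref{half} for $n_j$, and take $n=n_s$.

Assume that $Z(F)\leq1$. Apply Lemma \ref{half} $s$ times, each time to the rescaled remainder of the previous step. Averaging does not increase the supremum norm. So we obtain $J$ with $|J|=m$ and an odd map $b$ with $\n{b}_\infty\leq242$ and $Z(F_J-b)\leq2^{-s}$. By \eqref{cd}, $D(F_J)\leq243$.
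\end{proof}

\section{The $\SVM$ property does not imply injectivity}
\noindent
We now specify the tower. The even steps will secure the $\omega$-$\SVM$ property. The odd steps supply the subspaces on which the $\LL_\infty$ condition fails.

For every $n$ the space $R(\Gamma_n)$ is polyhedral, so there is a metric surjection
$$\theta_n\colon L_n\to R(\Gamma_n)$$
from a finite-dimensional $\ell_1$-space $L_n$. At the odd steps we take
$$P_{2n-1}=\ker\theta_n,\qquad R_{2n-1}=\{0\}.$$

Split the even positive integers into infinite sets $A_0,A_1,\ldots$ with $\min A_N>N$. Once $X_N$ has been built, choose for each $d$ a countable dense subset of
$$\{u\colon R(\Gamma_d)\to X_N\,:\,\n{u}\leq\e/2\},$$
and list all the resulting pairs $(d,u)$ as $(d_n,u_n)$, $n\in A_N$. At a step $n\in A_N$ we take
$$P_n=M(\Gamma_{d_n}),\qquad R_n=R(\Gamma_{d_n}),$$
together with the operator $u_n$. Let $X$ be the resulting tower.

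\begin{proof}[Proof of Theorem \ref{main}]
The space $X$ is separable, and (ii) is Proposition \ref{schur}. That $X$ is infinite-dimensional will follow from (iii).

\smallskip
(i): Let $F\colon\Gamma_d\to X$ be odd with $Z(F)<\e/2$. Then $u_F$ can be approximated arbitrarily well by operators $u_n$ with $n$ even and $d_n=d$. Each of these extends to the contraction $Q|_{P_n}$. By \eqref{cd} it follows that $D(F)\leq1$. Thus $\gamma(X)\leq2/\e$, and (i) follows from Lemma \ref{dict}(c) and Theorem \ref{global}.

\smallskip
(iii): The set $I$ of odd integers is admissible. Put $G=X_I$ and $Y=X/G$. Since $P_n/R_n=\ell_\infty^{d_n}$ for even $n$, Lemma \ref{close} shows that Theorem \ref{subcube} applies to $Y$.

Lemma \ref{close} for the empty set gives $\n{Qp}\geq(1-\e)\n{p}$ for all $p$ supported on $I$. Hence $Q$ maps the $\ell_1$-sum of the odd blocks isomorphically onto $G$. For every $n$ there is therefore an operator $V_n\colon G\to\ker\theta_n$ with $\n{V_n}\leq2$ such that $V_nQ$ is the identity on $\ker\theta_n$.

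Suppose that $X$ is an $\LL_\infty$-space. This means that, for some $\lambda$, every finite-dimensional subspace of $X$ lies in a subspace $\lambda$-isomorphic to some $\ell_\infty^d$. Fix $m$, and take $n$ from Theorem \ref{subcube}. The contraction $Q\colon\ker\theta_n\to X$ extends to an operator $U\colon L_n\to X$ with $\n{U}\leq\lambda$. As $U(\ker\theta_n)\subset G$, the formula
$$u(\theta_nx)=Ux+G\qquad(x\in L_n)$$
defines an operator $u\colon R(\Gamma_n)\to Y$ of norm at most $\lambda$. Write $u=u_F$ with $F$ odd, and choose $J$ with $|J|=m$ and $D(F_J)\leq243\lambda$.

Identify $\{-1,1\}^J$ with $\Gamma_m$. Let $\iota\colon R(\Gamma_m)\to R(\Gamma_n)$ take the product with the uniform measure on the coordinates outside $J$, and let $\psi\colon R(\Gamma_n)\to R(\Gamma_m)$ take the marginal on $J$. Both are contractions, $\psi\iota$ is the identity, and $u_{F_J}=u\iota$. So $u\iota$ extends to $M(\Gamma_m)$ with norm at most $244\lambda$. As $M(\Gamma_m)$ is an $\ell_1$-space, this extension lifts to an operator $T\colon M(\Gamma_m)\to X$ with $\n{T}\leq245\lambda$.

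For $\rho\in R(\Gamma_m)$ choose $x\in L_n$ with $\theta_nx=\iota\rho$. Then $Ux-T\rho\in G$, and we may put
$$s(\rho)=x-V_n(Ux-T\rho).$$
This does not depend on the choice of $x$, because $V_nU$ is the identity on $\ker\theta_n$. Hence $s\colon R(\Gamma_m)\to L_n$ is linear. Moreover,
$$\n{s}\leq1+492\lambda,\qquad\psi\theta_ns=\mathrm{id}_{R(\Gamma_m)}.$$
Thus the identities of the spaces $R(\Gamma_m)$ factor through $\ell_1$-spaces with a constant independent of $m$.

By Grothendieck's theorem, every operator $w\colon R(\Gamma_m)\to\ell_2$ then has $2$-summing norm at most $K_G(1+492\lambda)\n{w}$, where $K_G$ is Grothendieck's constant. A $2$-summing operator extends to any superspace with the same $2$-summing norm (see \cite{DJT} for both facts). So $\gamma(\ell_2)<\infty$, and $\ell_2$ has the $\omega$-$\SVM$ property by Lemma \ref{dict}(c). But $\ell_2$ fails this property \cite[Corollary 4.4]{Ko}, a fact that rests on $\Ext(c_0,\ell_2)\neq0$ (cf. Kalton and Pe\l czy\'nski \cite{KP}). This contradiction shows that $X$ is not an $\LL_\infty$-space.

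Finally, every separably injective space is an $\LL_\infty$-space \cite{ACCGM}, so $X$ is not separably injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
By the principle of local reflexivity, every contraction $R(\Gamma_d)\to X^{**}$ is a pointwise weak$^*$ limit of contractions into $X$. Extending these to $M(\Gamma_d)$ and taking a weak$^*$ cluster point, we see that $\gamma(X^{**})\leq\gamma(X)$. Thus $X^{**}$ has the $\omega$-$\SVM$ property.

For a space complemented in its bidual, the $\omega$-$\SVM$ property implies the $\SVM$ property \cite[Proposition 2.2]{Ko}. So $X^{**}$ has the $\SVM$ property, and this is equivalent to $\Ext(X^*,\ell_1)=0$ by \cite[Corollary 8.3]{Ko}. On the other hand, $X$ is an $\LL_\infty$-space if and only if $X^*$ is an $\LL_1$-space, if and only if $X^{**}$ is an $\LL_\infty$-space \cite{LR}. The remaining assertions now follow from Theorem \ref{main}(iii).
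\end{proof}

\section{Final remarks}
\noindent
We close with two observations and two questions.
\begin{enumerate}
\item Let $N$ be the kernel of a quotient map from a space $\ell_1(\Lambda)$ onto $X^*$. By Corollary \ref{maincor}, every operator $N\to\ell_1$ extends to $\ell_1(\Lambda)$, although $N$ is not locally complemented there. The corollary also shows that the hypothesis on the kernel in \cite[Theorem 8.5]{Ko} cannot be dropped.

\item The last problem in \cite{Ko} is motivated by the assumption that $\kappa$ has uncountable cofinality in \cite[Theorem 7.1]{Ko}, which says that $\kappa$-$\SVM$ is a three-space property. That assumption can be removed directly. Let $Y\subset Z$, let $\nu\colon\F\to Z$ be $1$-additive with $|\F|<\kappa$, and let $v>v(\kappa,Z/Y)$. Approximate $\nu$ modulo $Y$ by a measure, and lift it to a measure $\mu$ by an algebraic linear section. Then $\nu-\mu$ lies within $v$ of a $Y$-valued function, which must be $(1+3v)$-additive. Hence, for every $\kappa$,
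$$v(\kappa,Z)\leq v(\kappa,Z/Y)+\bigl(1+3v(\kappa,Z/Y)\bigr)v(\kappa,Y).$$

\item Is there an infinite-dimensional reflexive space with the $\SVM$ property? This question is implicit in \cite{Ko}. Towers are Schur spaces, so our method does not decide it.

\item For which other Banach spaces $E$ does a tower with a sufficiently small parameter and the $\omega$-$\SVM$ property satisfy $\Ext(E,X)=0$? By Theorem \ref{main}(iii), this cannot hold for all separable $E$ with one and the same parameter.
\end{enumerate}

\end{document}
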